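# Exact and strictly localised Dirac propagators on arbitrary globally hyperbolic spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capoferri and Murro wrote the evolution of the massless Dirac equation on a four-dimensional spacetime with compact Cauchy surface, modulo smoothing, as a sum of two global oscillatory integrals. We prove this for every Dirac-type operator on every globally hyperbolic spacetime. For self-adjoint Dirac operators of definite type we correct the two integrals by smooth kernels to obtain an exact orthogonal decomposition. On a given Cauchy surface, its kernels can be supported in any prescribed neighbourhood of the diagonal. This gives pure Hadamard states with arbitrarily short correlation range. For chiral operators we determine exactly when such localisation is possible. For the Weyl operator it is impossible.

## 1. Previous results and what is new

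Theorem 1.1 of Capoferri and Murro [CM] gives $U(t,s)=U^{(+)}(t,s)+U^{(-)}(t,s)$ modulo a smooth kernel. Each term is one oscillatory integral with a complex geometric phase, global in space and time. The theorem assumes dimension four, a compact Cauchy surface, and the massless untwisted Dirac operator. Its proof uses the simplicity of the eigenvalues of the two chiral principal symbols. It builds on the global phases of Laptev, Safarov and Vassiliev [LSV] and on [CLV, CV, CDD].

The strongest related results that I know are the following.

* Dirac evolution is a Fourier integral operator, for compact Cauchy surfaces [BS] and for complete noncompact ones [Da]. Strohmaier [St] treats the two microlocal components in families of metrics. These works do not give a representation by two global integrals.
* Hadamard states and Feynman propagators for Dirac fields exist on all globally hyperbolic spacetimes [MV, IS, GS]. Gérard and Stoskopf [GS] construct pure Hadamard states from pseudodifferential projections, in even dimension and under bounded geometry. These results do not give pure states of finite correlation range.
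* For the massive scalar field on Minkowski space, Sanders [Sa] constructs Hadamard states that are separable beyond a prescribed distance. They are not claimed to be pure.

Theorem A removes the restrictions of [CM] on dimension, compactness, multiplicity and lower-order terms, and computes the leading symbol. Theorem B makes the decomposition exact. The main new results are Theorems C and D, on strict localisation and its obstruction. The mere existence of Hadamard states or Feynman propagators is not claimed as new.

## 2. Setting and results

### 2.1 Operators

By the Bernal–Sánchez theorem, a connected globally hyperbolic spacetime has the form
$$M=\mathbb R\times\Sigma,\qquad g=-\beta^2dt^2+g_t,$$
where the slices are Cauchy surfaces. Let $n=\dim\Sigma\ge1$ and $\hat g_t=\beta^{-2}g_t$, and write $|\xi|_t$ for the $\hat g_t$-norm. We assume no compactness, completeness or curvature bounds.

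Let $E\to\Sigma$ be a Hermitian bundle of positive rank. Sections are always tensored with half-densities on $\Sigma$. We study
$$L=-i\partial_t+H(t),\tag{1}$$
where $H(t)$ is a smooth family of first-order differential operators whose principal symbol $c(\xi)=c(t,x,\xi)$ satisfies
$$c(\xi)^*=c(\xi),\qquad c(\xi)^2=|\xi|_t^2 .$$
We call $L$ *symmetric* if each $H(t)$ is formally self-adjoint. A *mass matrix* is a smooth Hermitian involution $\mu$ of $E$ that anticommutes with every $c(0,x,\xi)$. It need not occur in $H$.

**Dirac-type operators.** Let $D$ be a first-order operator on a bundle over $M$, with principal symbol satisfying $\sigma(\zeta)^2=-g^{-1}(\zeta,\zeta)$. Put $\mu=\beta\sigma(dt)$. Then $\sigma(dt)^{-1}D$ has symbol $\tau+c(\xi)$ with $c(\xi)=\beta\mu\sigma(\xi)$, and
$$\mu^2=1,\qquad \mu c=-c\mu,\qquad c(\xi)^2=|\xi|_t^2.$$
A metric making $c$ Hermitian is obtained by averaging locally over the finite Clifford group and patching. Identify the fibres unitarily along the $t$-lines and multiply sections by $|d\mathrm{vol}_{g_t}|^{1/2}$. This gives the form (1).

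Suppose $D$ is of *definite type*: it is formally self-adjoint for a nondegenerate Hermitian form $(\cdot,\cdot)$ such that $\langle\cdot,\cdot\rangle=(\cdot,\mu\,\cdot)$ is positive definite. We then use this metric. Since
$$(u,Dv)\,d\mathrm{vol}_g=\langle u,\sigma(dt)^{-1}Dv\rangle\,dt\,d\mathrm{vol}_{g_t},$$
$L$ is symmetric, and $\mu|_{t=0}$ is a mass matrix. This covers the spinor Dirac operator in every dimension, with any unitary gauge field and any self-adjoint potential. Weyl operators also have the form (1).

**Evolution.** The system (1) is symmetric hyperbolic. We use the standard theory of its Cauchy problem [Bä, §5]:

* The evolution $U(t,s)$ exists for data of arbitrary support.
* Its kernel is supported on causally related points, so it is properly supported, locally uniformly in $t,s$.
* Smooth data depending smoothly on parameters give jointly smooth solutions.
* If $L$ is symmetric, $U(t,s)$ is unitary on $L^2(\Sigma;E)$.

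We write $K\equiv K'$ if $K-K'$ has a kernel that is smooth in all variables, including times. The facts above, applied to $H$ and $H^*$, show that composition with $U$ on either side preserves $\equiv$.

Choose a connection $\nabla$ on $E$ over $M$ whose restriction to each slice is compatible with $c$ and the Levi-Civita connection of $\hat g_t$. One is obtained by patching local spin connections. In coordinates put $c^j=c(dx^j)$ and trivialise half-densities by $|dx|^{1/2}$. The formula
$$L=-i\left(\nabla_t+c^j\nabla_j+\tfrac12(\nabla_jc^j)\right)+V\tag{2}$$
defines an endomorphism $V$, independently of the coordinates.

### 2.2 Global integrals

Put
$$h^\pm=\pm|\xi|_t,\qquad \Pi^\pm=\tfrac12\left(1+c(\xi)/h^\pm\right),\qquad N^\pm=\{\tau+h^\pm=0,\ \xi\ne0\}\subset T^*M.$$
Let $(x^\pm,\xi^\pm)(t;s,y,\eta)$ be the Hamiltonian trajectory of $h^\pm$ that equals $(y,\eta)$ at $t=s$. The curves $(t,x^\pm)$ are reparametrised null geodesics. They exist for all $t$, because an inextendible null geodesic meets every slice.

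A smooth complex function $\varphi^\pm(t,x;s,y,\eta)$, homogeneous of degree one in $\eta\neq0$ and defined near $\mathcal C^\pm=\{x=x^\pm\}$, is an *admissible phase* if
$$\varphi^\pm=0,\qquad \varphi^\pm_x=\xi^\pm,\qquad \operatorname{Im}\varphi^\pm_{xx}>0\qquad\text{on }\mathcal C^\pm.$$
The Levi-Civita phases of [CM] are admissible, both in their world-function form and in the form
$$\varphi^\pm=\langle\xi^\pm,\exp_{x^\pm}^{-1}x\rangle+\tfrac i2|\eta|_s\operatorname{dist}_{\hat g_t}(x,x^\pm)^2 .$$

Fix smooth maps $\wp(t,x,x'):E_{x'}\to E_x$, defined near $x=x'$ and equal to the identity at $x=x'$. Parallel transport is one choice. For classical symbols $a^\pm(t;s,y,\eta)\in\operatorname{Hom}(E_y,E_{x^\pm})$ define
$$I^\pm(t,x;s,y)=\frac1{(2\pi)^n}\int_{T_y^*\Sigma}e^{i\varphi^\pm}\chi^\pm w^\pm\,\wp(t,x,x^\pm)\,a^\pm\,d\eta.\tag{3}$$
Here $w^\pm=(\det^2\varphi^\pm_{x\eta})^{1/4}$, and $\chi^\pm$ cuts off to a neighbourhood of $\mathcal C^\pm$. Both are specified in Section 3. All symbol estimates are locally uniform in the base variables.

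### 2.3 Results

**Theorem A (global representation).** For every operator (1) and all admissible phases, there are classical symbols $a^\pm$ of order zero such that
$$U\equiv I^++I^-,\qquad LI^\pm\equiv0\qquad\text{on }M\times M.$$
Their homogeneous components are unique. They are obtained recursively by solving linear ordinary differential equations along null geodesics. The leading components are determined by
$$a_0^\pm=\Pi^\pm a_0^\pm,\qquad \Pi^\pm\Big(\frac{\nabla}{dt}+iV\Big)a_0^\pm=0,\qquad a_0^\pm|_{t=s}=\Pi^\pm(s,y,\eta),\tag{4}$$
where $\nabla/dt$ is the covariant derivative along $(t,x^\pm)$.

Theorem 1.1 of [CM] is the case where $n=3$, $\Sigma$ is closed, and $L$ is their reduced massless Dirac operator. Their density factors can be absorbed into $\wp$ and $a^\pm$.

For symmetric $L$, a *splitting projection* is an orthogonal projection $P$ on $L^2(\Sigma;E)$ with $P\equiv I^+(0,0)$. Given one, put
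$$U^+(t,s)=U(t,0)PU(0,s),\qquad U^-(t,s)=U(t,0)(1-P)U(0,s).\tag{5}$$

Gauge-invariant quasifree states of the CAR algebra over $L^2(\Sigma;E)$ correspond to operators $0\le P\le1$, and the pure ones correspond to projections [Ar]. Their two-point functions are the kernels (5). The state is *Hadamard* if $\operatorname{WF}'(U^\pm)\subset N^\pm\times N^\pm$; see [GS].

**Theorem B (exact decomposition).** Let $L$ be symmetric. Splitting projections exist, and they correspond exactly to the pure gauge-invariant quasifree Hadamard states. For each of them $U^\pm\equiv I^\pm$, and the following identities hold with no remainder:
$$U=U^++U^-,\qquad LU^\pm=0,\qquad U^\pm(t,s)^*=U^\pm(s,t),$$
$$U^\pm(t,r)U^\pm(r,s)=U^\pm(t,s),\qquad U^\pm(t,r)U^\mp(r,s)=0.$$
Moreover, $G_F=i\theta(t-s)U^+-i\theta(s-t)U^-$ is an exact two-sided Feynman inverse of $L$.

Call a symmetric $L$ *localisable* if every open neighbourhood $\Omega$ of the diagonal in $\Sigma\times\Sigma$ contains the support of the kernel of some splitting projection.

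**Theorem C (strict localisation).** A symmetric $L$ with a mass matrix $\mu$ is localisable. In particular, every Dirac-type operator of definite type is localisable. For each $\Omega$ one can take
$$P=Y_n\cdots Y_0\,\frac{1+\mu}2\,Y_0^*\cdots Y_n^*,$$
where the $Y_j$ are properly supported unitary pseudodifferential operators. Each $Y_j$ acts separately on a family of small disjoint open sets, and as the identity elsewhere.

Thus there is a pure Hadamard state whose correlations at $t=0$ vanish identically outside $\Omega$. By Wick's formula, it factorises across any two open sets $A,B\subset\Sigma$ with $(A\times B)\cap\Omega=\emptyset$. The positive and negative frequency parts of a spatially compact solution are again spatially compact. One cannot shrink $\Omega$ to the diagonal itself, since $\Pi^+$ depends on $\xi$.

If $n$ is even and $\Sigma$ is oriented, the volume element $i^{n/2}c(e^1)\cdots c(e^n)$ is a mass matrix, so Theorem C applies. Now let $n$ be odd and let $\Sigma$ be spin$^c$, with spinor bundle $S$ and Hermitian Clifford multiplication $c_S$. At $t=0$ there is a decomposition
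$$E=S\otimes(W_+\oplus W_-),\qquad c=c_S\otimes(1\oplus-1),\tag{6}$$
where $W_\pm=\operatorname{Hom}_{\mathrm{Cl}}((S,\pm c_S),E)$.

**Theorem D (the obstruction).** In the situation (6), a symmetric $L$ is localisable if and only if
$$W_+\oplus\mathbb C^N\cong W_-\oplus\mathbb C^N\quad\text{for some }N.$$

Complex bundles over a three-manifold are classified by rank and first Chern class. So in spacetime dimension four the criterion is
$$\operatorname{rk}W_+=\operatorname{rk}W_-,\qquad c_1(W_+)=c_1(W_-).$$
A Weyl operator has $W_+=0$ or $W_-=0$, and is never localisable. The projections of [CM] preserve chirality, so they cannot be localised. For small $\Omega$, the projections of Theorem C necessarily mix the chiralities.

## 3. The calculus of global integrals

Lemmas 1 and 2 follow the method of [LSV]. We include proofs, since we need bundles, two time variables and a noncompact base. Fix a sign, omit it, and write $(x^*,\xi^*)$ for the trajectory.

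The flow is homogeneous and canonical, so
$$\xi^*\cdot dx^*=\eta\cdot dy+h(t,x^*,\xi^*)\,dt-h(s,y,\eta)\,ds.$$
Differentiating $\varphi|_{\mathcal C}=0$ therefore gives, on $\mathcal C$,
$$\varphi_\eta=0,\qquad \varphi_y=-\eta,\qquad \varphi_t=-h(t,x^*,\xi^*),\qquad \varphi_s=h(s,y,\eta).\tag{7}$$
In charts put $X=x^*_\eta$, $\Xi=\xi^*_\eta$, $\Gamma=\varphi_{xx}|_{\mathcal C}$ and $Z=\varphi_{x\eta}|_{\mathcal C}$. Differentiating $\varphi_x|_{\mathcal C}=\xi^*$ gives $Z=\Xi-\Gamma X$.

**Lemma 1.** The matrix $Z$ is invertible.

*Proof.* Since the flow is canonical, $X^T\Xi$ is real symmetric. If $Zv=0$, then $\overline{Xv}^{\,T}\Gamma Xv=\bar v^TX^T\Xi v$ is real. As $\operatorname{Im}\Gamma>0$, we get $Xv=0$, and then $\Xi v=0$. The flow is a diffeomorphism, so $v=0$. ∎

Near $\mathcal C$ we can thus write, in charts,
$$\varphi_\eta=B^T(x-x^*),\qquad B\text{ invertible},\qquad B|_{\mathcal C}=Z.\tag{8}$$
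Choose a conic tubular neighbourhood $\mathcal O$ of $\mathcal C$, of variable radius, on which:

* $\operatorname{Im}\varphi>0$ and $\varphi_\eta\ne0$ off $\mathcal C$;
* $\det\varphi_{x\eta}\neq0$ and $\operatorname{Re}\hat g_t^{-1}(\varphi_x,\varphi_x)>0$;
* $x$ is within distance one of $x^*$ for a fixed auxiliary complete metric.

The argument of $\det^2\varphi_{x\eta}$ does not depend on the charts. The tube $\mathcal O$ deformation retracts onto $\{t=s,\ x=y\}$, where $\varphi_{x\eta}$ is the identity. Hence $w$ has a unique smooth branch equal to one there. It is a half-density in $x$, and $w\,d\eta$ is a half-density in $y$.

Take $\chi$ supported in $\mathcal O$ and zero for $|\eta|_s\le\frac12$. For $|\eta|_s\ge1$, take it homogeneous of degree zero and equal to one near $\mathcal C$.

For a classical amplitude $b$ on $\mathcal O$ with values in $\operatorname{Hom}(E_y,E_x)$, put
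$$I(b)=(2\pi)^{-n}\int e^{i\varphi}\chi wb\,d\eta.$$
Since $\varphi_x\ne0$, this is a smooth family in $(t,s)$ of distributions in $(x,y)$. The wavefront bound for oscillatory integrals with $\operatorname{Im}\varphi\ge0$ [Hö, Theorem 8.1.9] and (7) give
$$\operatorname{WF}'(I(b))\subset C^\pm:=\{(t,x^\pm,\mp|\xi^\pm|_t,\xi^\pm;\ s,y,\mp|\eta|_s,\eta)\}\subset N^\pm\times N^\pm.\tag{9}$$
Amplitudes that vanish near $\mathcal C$ give smooth kernels. So the choice of $\chi$ does not matter, and terms containing its derivatives can be discarded.

Let $\mathcal I^m$ be the space of kernels $K\equiv I(b)$ with $b$ of order $m\in\mathbb Z$. Since $|e^{i\varphi}|\le1$, the intersection $\bigcap_m\mathcal I^m$ consists of smooth kernels.

**Lemma 2.** Let $K\equiv I(b)\in\mathcal I^m$.

(a) $K\equiv I(\wp a)$ for a symbol $a$ of order $m$ that is independent of $x$, with $a_m=b_m|_{\mathcal C}$.

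(b) The homogeneous components of $a$ are unique. Thus $\sigma_m(K)=b_m|_{\mathcal C}$ is well defined, and it vanishes exactly when $K\in\mathcal I^{m-1}$.

(c) $K(s,s)$ is a smooth family of classical pseudodifferential operators, with principal symbol $\sigma_m(K)|_{t=s}$.

*Proof.* (a) The difference $b_m-\wp\,(b_m|_{\mathcal C})$ vanishes on $\mathcal C$. By (8) and a homogeneous partition of unity, it equals $\varphi_\eta\cdot f$ with $f$ of degree $m$. Integration by parts gives
$$I(\varphi_\eta\cdot f)\equiv I\big(iw^{-1}\partial_\eta\cdot(wf)\big)\in\mathcal I^{m-1}.\tag{10}$$
Iterate and sum asymptotically.

(b) Suppose $I(\wp a)\equiv0$. It suffices to show $a_m=0$. Fix $t,s,y_0,\eta_0$, and let $x_0=x^*(t;s,y_0,\eta_0)$. In a chart put
$$\psi(y)=\eta_0\cdot(y-y_0)+\tfrac i2|y-y_0|^2.$$
Apply the kernel to $e^{i\lambda\psi}f$, with $f$ supported near $y_0$, and evaluate at $x_0$. Since the kernel is smooth, the result is $O(\lambda^{-\infty})$.

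After rescaling $\eta$ by $\lambda$, the same quantity is an integral in $(y,\eta)$ with phase $\lambda\Phi$, where $\Phi=\varphi|_{x=x_0}+\psi$. Shrink the supports of $\chi$ and $f$ so that $|\varphi_y+\eta|\le|\eta|/2$ and $|\psi'-\eta_0|\le|\eta_0|/2$. Outside a compact annulus in $\eta$ we then have $|\Phi_y|\ge C(1+|\eta|)$ with $C>0$. That region contributes $O(\lambda^{-\infty})$, by integration by parts in $y$.

If $\operatorname{Im}\Phi=0$, then $y=y_0$ and $x^*=x_0$, so $\Phi_y=\eta_0-\eta$. Hence $(y_0,\eta_0)$ is the only critical point with $\operatorname{Im}\Phi=0$.

This critical point is nondegenerate. A complex null vector $(\delta y,\delta\eta)$ of $\Phi''$ also annihilates the Hermitian form of $\operatorname{Im}\Phi''$, which is
$$|\delta y|^2+(\operatorname{Im}\Gamma)(\delta x^*,\overline{\delta x^*}).$$
So $\delta y=0$ and $X\delta\eta=0$. Differentiating $\varphi_y|_{\mathcal C}=-\eta$ now gives $0=\varphi_{y\eta}\delta\eta=-\delta\eta$.

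Complex stationary phase [Hö, Theorems 7.7.1 and 7.7.5] evaluates the integral as $C'\lambda^ma_m(t;s,y_0,\eta_0)f(y_0)+O(\lambda^{m-1})$ with $C'\neq0$. Thus $a_m=0$.

(c) At $t=s$ write $\varphi=(x-y)\cdot\eta+\psi$, where now $\psi=O(|x-y|^2|\eta|)$ and $\operatorname{Im}\psi\ge0$. Put $\varphi_r=(x-y)\cdot\eta+r\psi$ for $0\le r\le1$. Taylor's formula gives
$$e^{i\varphi}=e^{i\varphi_0}\sum_{k<N}\frac{(i\psi)^k}{k!}+\int_0^1\frac{(1-r)^{N-1}}{(N-1)!}e^{i\varphi_r}(i\psi)^N\,dr.$$
Near the diagonal, $\partial_\eta\varphi_r$ is an invertible matrix times $x-y$. Since $x-y$ is independent of $\eta$, each such factor lowers the order by one after integration by parts. The factor $\psi^k$ has degree $k$ and vanishes to order $2k$. So the $k$-th term is a classical pseudodifferential operator of order $m-k$, and the remainder has an amplitude of order $m-N$. As $N$ is arbitrary and $w=1$ on the diagonal, (c) follows. ∎

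The next lemma does not require simple eigenvalues.

**Lemma 3.**

(a) If $K\in\mathcal I^m$, then $LK\in\mathcal I^{m+1}$ and $\sigma_{m+1}(LK)=-2h(1-\Pi)\sigma_m(K)$.

(b) If $a=\Pi a$ is homogeneous of degree $m$, there is $K\in\mathcal I^m$ with $\sigma_m(K)=a$, $LK\in\mathcal I^m$ and
$$\Pi\,\sigma_m(LK)=-i\,\Pi\Big(\frac{\nabla}{dt}+iV\Big)a.$$

*Proof.* (a) The leading amplitude of $LK$ is $(\varphi_t+c(\varphi_x))b_m$. By (7), the first factor equals $c(\xi^*)-h=-2h(1-\Pi)$ on $\mathcal C$.

(b) Extend $h$ and $\Pi$ holomorphically in the covector and evaluate them at $(t,x,\varphi_x)$. On $\mathcal O$ put
$$\nu=\varphi_x/h,\qquad v^j=h_{\xi_j},\qquad e=\varphi_t+h,\qquad F=\Pi\wp a.$$
The Clifford relations give
$$\Pi=\tfrac12(1+c(\nu)),\qquad c(\varphi_x)\Pi=\Pi c(\varphi_x)=h\Pi,\qquad \Pi c^j\Pi=v^j\Pi.\tag{11}$$
Take $K=I(F)$. Then
$$LK\equiv I(eF)+I\big(w^{-1}L(wF)\big).\tag{12}$$
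A dot denotes differentiation along the trajectory. On $\mathcal C$ put $\kappa=\dot w/w+\frac12\partial_jv^j$. This is the logarithmic Lie derivative of the half-density $w$ along $\partial_t+v$, so it is independent of the charts.

*First term of (12).* By (7), $e=0$ on $\mathcal C$. Differentiating $\varphi_x|_{\mathcal C}=\xi^*$ in $t$ and using Hamilton's equations gives $e_x=0$ there. The Hessian on $\mathcal C$ is
$$Q=e_{xx}=\dot\Gamma+h_{xx}+h_{x\xi}\Gamma+\Gamma h_{\xi x}+\Gamma h_{\xi\xi}\Gamma.$$
The linearised Hamilton equations are
$$\dot X=h_{\xi x}X+h_{\xi\xi}\Xi,\qquad \dot\Xi=-h_{xx}X-h_{x\xi}\Xi.$$
Together with $Z=\Xi-\Gamma X$, they give
$$\dot Z=-QX-(h_{x\xi}+\Gamma h_{\xi\xi})Z.$$
We have $\operatorname{tr}(Z^{-1}\dot Z)=2\dot w/w$ and $\operatorname{tr}(h_{x\xi}+\Gamma h_{\xi\xi})=\partial_jv^j$. Therefore $\operatorname{tr}(Z^{-1}QX)=-2\kappa$.

By (8), locally $e=\varphi_\eta\cdot f$ with
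$$f=\tfrac12Z^{-1}Q(x-x^*)+O(|x-x^*|^2).$$
On $\mathcal C$ we have $f=0$ and $\partial_\eta\cdot f=-\frac12\operatorname{tr}(Z^{-1}QX)=\kappa$. Both properties survive patching by a partition of unity. By (10), $I(eF)\in\mathcal I^m$, with symbol $i\kappa a$.

*Second term of (12).* Differentiate the last identity in (11) in $x^j$, sum over $j$, and multiply on both sides by $\Pi$. Since $\Pi(\nabla_j\Pi)\Pi=0$, this gives
$$\Pi(\nabla_j\Pi)c^j\Pi+\Pi(\nabla_jc^j)\Pi+\Pi c^j(\nabla_j\Pi)\Pi=(\partial_jv^j)\Pi.$$
Compatibility of $\nabla$ with $c$ shows that the third term minus the first is $\frac12\Pi[c^j,c^l]\Pi\,\partial_j\nu_l$. Here
$$\partial_j\nu_l=h^{-1}\varphi_{x^jx^l}+\varphi_{x^l}\,\partial_j(h^{-1}).$$
The first summand contributes zero by symmetry. The second contributes a multiple of $\Pi[c^j,c(\varphi_x)]\Pi$, which vanishes by (11). Hence
$$\Pi c^j(\nabla_j\Pi)\Pi+\tfrac12\Pi(\nabla_jc^j)\Pi=\tfrac12(\partial_jv^j)\Pi.\tag{13}$$
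Since $F=\Pi F$, we also have
$$\Pi c^j\nabla_jF=v^j\Pi\nabla_jF+\Pi c^j(\nabla_j\Pi)F.$$
Substituting this and (13) into (2) gives, on $\mathcal C$,
$$\Pi\,w^{-1}L(wF)=-i\kappa a-i\,\Pi\frac{\nabla a}{dt}+\Pi Va.$$
The two terms containing $\kappa$ cancel in (12). ∎

## 4. Proof of Theorem A

We construct $S_m^\pm\in\mathcal I_\pm^0$ for $m=1,0,-1,\dots$, with $S_m^\pm-S_{m+1}^\pm\in\mathcal I_\pm^m$ for $m\le0$, such that
$$LS_m^\pm\in\mathcal I_\pm^m,\qquad \Pi^\pm\sigma_m(LS_m^\pm)=0,\qquad (S_m^++S_m^-)|_{t=s}-1\in\Psi^{m-1}.\tag{14}$$
Start with $S_1^\pm=0$. Suppose $S_{m+1}^\pm$ has been constructed, and let $r^\pm=\sigma_{m+1}(LS_{m+1}^\pm)$.

First add an element of $\mathcal I_\pm^m$ with symbol $r^\pm/(2h^\pm)$, and call the sum $\tilde S^\pm$. Since $\Pi^\pm r^\pm=0$, Lemma 3(a) gives $L\tilde S^\pm\in\mathcal I_\pm^m$.

Let $\rho$ be the order-$m$ symbol of $(\tilde S^++\tilde S^-)|_{t=s}-1$. Solve
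$$-i\,\Pi^\pm\Big(\frac\nabla{dt}+iV\Big)\alpha^\pm=-\Pi^\pm\sigma_m(L\tilde S^\pm),\qquad \alpha^\pm=\Pi^\pm\alpha^\pm,\qquad \alpha^\pm|_{t=s}=-\Pi^\pm\rho.$$
This is a linear ordinary differential equation in the bundle $\operatorname{Hom}(E_y,\operatorname{ran}\Pi^\pm)$ along the trajectory. Its solution is global, smooth in all parameters, and homogeneous of degree $m$.

Add to $\tilde S^\pm$ the kernel that Lemma 3(b) associates with $\alpha^\pm$. The result $S_m^\pm$ satisfies (14), by Lemma 2(c) and $\Pi^++\Pi^-=1$. The step $m=0$ is exactly (4).

Reduce the increments by Lemma 2(a) and sum their symbols asymptotically. We obtain kernels $I^\pm$ of the form (3) with $LI^\pm\equiv0$. Their sum $K$ satisfies $K(s,s)\equiv1$. By Duhamel's formula,
$$K(t,s)-U(t,s)=U(t,s)\big(K(s,s)-1\big)+i\int_s^tU(t,r)(LK)(r,s)\,dr\equiv0.$$

For uniqueness, suppose also $U\equiv\tilde I^++\tilde I^-$. Then $I^+-\tilde I^+\equiv\tilde I^--I^-$. By (9) the two sides have disjoint wavefront sets, so both are smooth. Lemma 2(b) completes the proof. ∎

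## 5. Proof of Theorem B

Put $p^\pm=I^\pm(0,0)$. These are properly supported pseudodifferential operators with principal symbols $\Pi^\pm$, and $p^++p^-\equiv1$. The next lemma uses a standard separation of wavefront sets; compare [St, §3.1].

**Lemma 4.** We have $I^\pm(t,s)\equiv U(t,0)p^\pm U(0,s)$ and $(p^+)^2\equiv p^+$. If $L$ is symmetric, then $(p^+)^*\equiv p^+$.

*Proof.* Let $R^\pm=i\partial_sI^\pm+I^\pm H(s)$. Since $i\partial_sU+UH(s)=0$, the sum $R^++R^-$ is smooth. By (9), each term is smooth. Together with $LI^\pm\equiv0$, this shows that both time derivatives of $U(0,t)I^\pm(t,s)U(s,0)$ have smooth kernels. Integrating from $(0,0)$ proves the first claim.

Next, $p^+p^-\equiv p^-p^+$. Let $f$ be a compactly supported distribution. Modulo smooth sections, $U(t,0)p^+p^-f$ equals both $I^+(t,0)p^-f$ and $I^-(t,0)p^+f$. Its wavefront set therefore lies in $N^+\cap N^-=\emptyset$. Hence $p^+p^-$ is smoothing, which gives $(p^+)^2\equiv p^+$.

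If $L$ is symmetric, then $U(t,s)\equiv I^+(s,t)^*+I^-(s,t)^*$, and these two terms also have $\operatorname{WF}'\subset N^\pm\times N^\pm$. Disjointness gives $I^+(s,t)^*\equiv I^+(t,s)$. ∎

**Existence of $P$.** On a noncompact manifold, $p^+$ need not be bounded or have a spectral gap. The following argument needs neither property.

The operator $A=(p^+)^*p^+\equiv p^+$ is nonnegative and preserves $C_c^\infty$. Let $\hat A$ be its Friedrichs extension, and put $P=\mathbf 1_{(1/2,\infty)}(\hat A)$. We have the identity
$$\mathbf 1_{(1/2,\infty)}(\lambda)=3\lambda^2-2\lambda^3+(\lambda^2-\lambda)^2f(\lambda),$$
where $f$ is the bounded Borel function
$$f(\lambda)=\begin{cases}(2\lambda-3)/(\lambda-1)^2,&\lambda\le\frac12,\\ (2\lambda+1)/\lambda^2,&\lambda>\frac12.\end{cases}$$
Put $R=A^2-A$. For $u,v\in C_c^\infty$ the spectral theorem gives
$$\langle u,Pv\rangle=\langle u,(3A^2-2A^3)v\rangle+\langle Ru,f(\hat A)Rv\rangle.$$
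The kernel of $R$ is smooth and properly supported, so $y\mapsto R(\cdot,y)$ is smooth with values in $L^2$. The last term therefore has the smooth kernel $\langle R(\cdot,x),f(\hat A)R(\cdot,y)\rangle$. Thus $P\equiv3A^2-2A^3\equiv p^+$.

**Identities and states.** For any splitting projection, the exact identities follow from (5), and Lemma 4 gives $U^\pm\equiv I^\pm$. By (9), the associated pure state is Hadamard.

Conversely, suppose a projection $P$ defines a Hadamard state. The two sides of $U^+-I^+\equiv I^--U^-$ have disjoint wavefront sets. So $U^+\equiv I^+$, and $P$ is a splitting projection.

**The Feynman inverse.** Differentiating the step functions gives $LG_F=G_FL=1$. We verify the Feynman condition
$$\operatorname{WF}'(G_F)\subset\Delta^*\cup(C^+\cap\{t>s\})\cup(C^-\cap\{t<s\}),$$
where $\Delta^*$ is the diagonal of $T^*M\setminus0$.

For $t\ne s$ this follows from (9). Near a point with $t=s$ and $x\neq y$, write $G_F=i\theta(t-s)U-iU^-$. There $U$ vanishes and $U^-$ is smooth.

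It remains to exclude points $(z,\zeta;z,\zeta')$ with $z\in M$ and $\zeta\ne\zeta'$. Suppose such a point lies in $\operatorname{WF}'(G_F)$. We may assume $\zeta\neq0$, since otherwise we can argue in the second variable.

The operator $(-i\partial_t-H)L$ has scalar real principal symbol $\tau^2-|\xi|_t^2$. It sends $G_F$ to a kernel with $\operatorname{WF}'\subset\Delta^*$. By elliptic regularity, $\zeta$ is null. The bicharacteristic through $(z,\zeta)$, with $(z,\zeta')$ held fixed, never meets $\Delta^*$. By propagation of singularities [De], it lies entirely in $\operatorname{WF}'(G_F)$. Its points with $t>s$ force $\zeta\in N^+$, and those with $t<s$ force $\zeta\in N^-$. This is a contradiction. ∎

## 6. Proof of Theorem C

Cutting off the kernel of a projection destroys idempotency, and the spectral correction of Section 5 destroys control of the support. Instead, we conjugate a bundle projection by finitely many local unitaries. The proof combines Kato's adiabatic generator [Ka] with a colouring argument of the kind used in fragmentation lemmas for diffeomorphisms.

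Let $\mathfrak A$ be the $*$-algebra of properly supported classical operators of order zero on $E$, modulo smoothing operators. An element *vanishes on* an open set $O$ if its kernel is smooth on $O\times O$. By pseudolocality, these elements form a $*$-ideal, which is closed under asymptotic sums.

**Proposition 5.** Let $p\in\mathfrak A$ be a self-adjoint idempotent. Suppose there is a smooth homotopy $\Pi_\theta(x,\xi)$, $0\le\theta\le1$, of orthogonal projections of $E$ over $S^*\Sigma$, such that $\Pi_0=q(x)$ is independent of $\xi$ and $\Pi_1$ is the principal symbol of $p$.

Then, for every open neighbourhood $\Omega$ of the diagonal, $p$ is represented by an orthogonal projection
$$P=Y_n\cdots Y_0\,q\,Y_0^*\cdots Y_n^*$$
with kernel supported in $\Omega$, where the $Y_j$ are as in Theorem C.

*Proof.* **Step 1: a coloured cover.** Cover $\Sigma$ by open sets $O$ with $O\times O\subset\Omega$. By repeated star refinement, choose a cover in which every chain of at most $2n+2$ successively intersecting members lies in one such $O$.

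Refine it to a locally finite cover by relatively compact open sets $O_{j\alpha}$, $0\le j\le n$, which are pairwise disjoint for each fixed $j$. For example, take a fine triangulation and use the open stars, in its barycentric subdivision, of the barycentres of the $j$-simplices. Let $\rho_{j\alpha}\in C_c^\infty(O_{j\alpha})$ be a partition of unity, and put $\rho_j=\sum_\alpha\rho_{j\alpha}$.

**Step 2: a local interpolation from $q$ to $p$.** Choose a linear quantisation $\operatorname{Op}$ of homogeneous symbols of degree zero, with values in $\mathfrak A$. We require that it commute with adjoints, and that $\operatorname{Op}(b)$ vanish on every open set over which $b$ vanishes. Quantising in charts and symmetrising gives such a map.

Write $\operatorname{Re}A=(A+A^*)/2$. For smooth $f:\Sigma\to[0,1]$ put $\Pi_f(x,\xi)=\Pi_{f(x)}(x,\xi)$ and
$$a_f=\operatorname{Op}(\Pi_f)+\operatorname{Re}\big[(1-f)(q-\operatorname{Op}\Pi_0)+f(p-\operatorname{Op}\Pi_1)\big].$$
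The bracket has order $-1$. So $a_f$ is self-adjoint and $a_f^2-a_f$ has order $-1$. Define
$$p_f=\tfrac12+\big(a_f-\tfrac12\big)\big(1+4(a_f^2-a_f)\big)^{-1/2},$$
where the last factor is the asymptotic sum of the binomial series.

Since $1+4(a_f^2-a_f)=(2a_f-1)^2$, the element $p_f$ is a self-adjoint idempotent. It equals $q$ for $f=0$ and $p$ for $f=1$. If $f=f'$ on an open set, then $p_f-p_{f'}$ vanishes there. The construction is smooth in parameters.

**Step 3: one colour at a time.** Fix $j$. For $0\le\theta\le1$ let $p(\theta)=p_f$, where
$$f=\rho_0+\dots+\rho_{j-1}+\theta\rho_j.$$
Put $b(\theta)=[p'(\theta),p(\theta)]$. This element is skew-adjoint and vanishes off $\operatorname{supp}\rho_j$. Differentiating $p(\theta)^2=p(\theta)$ gives
$$[b(\theta),p(\theta)]=p'(\theta).\tag{15}$$

Choose a smooth family of skew-adjoint representatives $\tilde B(\theta)$ of $b(\theta)$. Choose real $\zeta_\alpha\in C_c^\infty(O_{j\alpha})$ equal to one near $\operatorname{supp}\rho_{j\alpha}$, and put
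$$B_\alpha=\zeta_\alpha\tilde B\zeta_\alpha,\qquad K_\alpha=\operatorname{supp}\zeta_\alpha.$$
The locally finite sum $\sum_\alpha B_\alpha$ also represents $b$.

Each $B_\alpha$ is bounded and skew-adjoint on $L^2$. Hence
$$Y_\alpha'=B_\alpha Y_\alpha,\qquad Y_\alpha(0)=1$$
has a unitary solution. Its Dyson series shows that $Y_\alpha-1$ is supported in $K_\alpha\times K_\alpha$. The series also shows that $Y_\alpha(\theta)Y_\alpha(\sigma)^{-1}$ is bounded, uniformly in $\theta,\sigma$, on each Sobolev space of sections supported in $K_\alpha$.

We check that $Y_\alpha$ is pseudodifferential. Solve its equation order by order at the level of symbols. Each step is a linear ordinary differential equation. Asymptotic summation gives a smooth pseudodifferential family $\tilde Y$ with $\tilde Y(0)=1$ such that $R=\tilde Y'-B_\alpha\tilde Y$ is smoothing. The symbol of $\tilde Y-1$ vanishes off $\operatorname{supp}\rho_{j\alpha}$. Multiplying it on both sides by $\zeta_\alpha$, we may assume that $\tilde Y-1$ and $R$ are supported in $K_\alpha\times K_\alpha$. Then
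$$Y_\alpha(\theta)-\tilde Y(\theta)=-\int_0^\theta Y_\alpha(\theta)Y_\alpha(\sigma)^{-1}R(\sigma)\,d\sigma$$
has a smooth kernel, by the Sobolev bounds.

The $K_\alpha$ are disjoint and locally finite. Therefore
$$Y(\theta)=1+\sum_\alpha\big(Y_\alpha(\theta)-1\big)$$
is a properly supported pseudodifferential operator, and it is unitary on $L^2$. No bound uniform in $\alpha$ is needed, because each block is exactly unitary.

The class $y(\theta)\in\mathfrak A$ of $Y(\theta)$ satisfies $y'=by$. By (15), $y(\theta)^*p(\theta)y(\theta)$ is constant. Thus $Y_j:=Y(1)$ conjugates $p(0)$ to $p(1)$ in $\mathfrak A$.

**Step 4: conclusion.** Apply Step 3 for $j=0,\dots,n$. The operator $P=Y_n\cdots Y_0\,q\,Y_0^*\cdots Y_n^*$ is an exact orthogonal projection, and it represents $p$. If $(x,y)$ is in the support of its kernel, then $x$ and $y$ are joined by a chain of at most $2n+2$ of the sets $O_{j\alpha}$. By Step 1, $(x,y)\in\Omega$. ∎

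To prove Theorem C, let $p$ be the class of $p^+$. By Lemma 4 it is a self-adjoint idempotent. Put
$$\Pi_\theta=\frac12\left(1+\cos\frac{\pi\theta}2\;\mu+\sin\frac{\pi\theta}2\;\frac{c(0,x,\xi)}{|\xi|_0}\right).\tag{16}$$
These are orthogonal projections, because $\mu$ and $c(\xi)/|\xi|_0$ are anticommuting Hermitian involutions. They join $q=(1+\mu)/2$ to $\Pi^+$, so Proposition 5 applies. ∎

## 7. Proof of Theorem D

All geometry in this section refers to $t=0$.

### 7.1 Sufficiency

Suppose $W_+\oplus\mathbb C^N\cong W_-\oplus\mathbb C^N$, and let $r$ be the common rank of $W_\pm$.

If $r=1$, taking determinants gives $W_+\cong W_-$. Exchanging the two summands by a unitary isomorphism defines a mass matrix, so Theorem C applies.

Let $r\ge2$. Put $E_0=S\otimes(\mathbb C^N\oplus\mathbb C^N)$, with Clifford multiplication as in (6) and positive eigenprojection $\Pi_0^+$. Let $q$ and $q_0$ be the projections onto the first summands of $E$ and $E_0$.

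Both $E_0$ and $E\oplus E_0$ have mass matrices that exchange the two chiralities. These anticommute with the Clifford multiplication and with the chirality involution. Applying the rotation (16) twice in each bundle gives homotopies of projections
$$\Pi^+\oplus q_0\ \sim\ \Pi^+\oplus\Pi_0^+\ \sim\ q\oplus q_0.$$

We now remove $E_0$. The projections $\Pi^+$ and $q$ have rank $k=2^{(n-1)/2}r\ge n$, and $E$ has rank $2k$. Adding $q_0$, of rank $k_0$, gives an inclusion of Grassmann bundles with fibres
$$\mathrm{Gr}_k(\mathbb C^{2k})\subset\mathrm{Gr}_{k+k_0}(\mathbb C^{2k+2k_0}).$$
The smaller Grassmannian is a subcomplex containing all Schubert cells of real dimension at most $2k$. So the pair is $(2k+1)$-connected.

The homotopy is a section of the larger bundle over $S^*\Sigma\times[0,1]$, which has dimension $2n\le2k$. It can therefore be deformed cell by cell into the smaller bundle, keeping both ends fixed. After smoothing, we have a homotopy from $q$ to $\Pi^+$ within $E$. Proposition 5 shows that $L$ is localisable.

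### 7.2 Necessity

The idea is that a projection of small propagation has zero index pairings. It comes from controlled K-homology [Yu], and it has a lattice counterpart for compactly supported Wannier functions [Re]. We use two standard results.

**(i) The families index** [At, Appendix], [Se]. For a connected manifold, the Grothendieck ring $K(\Sigma)$ of complex vector bundles equals the representable group $[\Sigma,\mathbb Z\times BU]$. A norm-continuous Fredholm family over $\Sigma$ has an index in $K(\Sigma)$. The index is homotopy invariant, additive under sums and products, and zero on invertible families. It satisfies $\operatorname{ind}(A\otimes1_W)=\operatorname{ind}(A)\,[W]$. Since $\Sigma$ is finite-dimensional, elements of rank zero are nilpotent, so elements of rank $\pm1$ are units.

**(ii) The Toeplitz index theorem** [BD]. Let $u$ be a smooth unitary matrix function that equals one outside a ball and represents a generator of $K^1_c(\mathbb R^n)$ in that ball. Let $\Pi_S=\frac12(1+c_S(\xi)/|\xi|)$. A pseudodifferential operator with symbol $u\Pi_S+1-\Pi_S$, equal to the identity outside a compact set, has index $\pm1$. Excision reduces this to the theorem on $S^n$.

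We also need a commutator bound.

**Lemma 6.** Let $P$ be an orthogonal projection with kernel supported in $\Omega$. Let $f$ be a bounded continuous real function with $|f(x)-f(y)|<\delta$ on $\Omega$. Then $\|[P,f]\|\le4\delta$.

*Proof.* Let $e_k$ be the indicator function of $\{k\delta\le f<(k+1)\delta\}$, and put $f_0=\sum_k k\delta e_k$. The support condition gives $e_kPe_l=0$ for $|k-l|\ge2$. Hence
$$[P,f_0]=\delta\sum_ke_kPe_{k+1}-\delta\sum_ke_{k+1}Pe_k.$$
Each sum has norm at most one, by orthogonality of the $e_k$. Since $\|f-f_0\|_\infty\le\delta$, the bound follows. ∎

**A family of Bott elements.** Choose a smooth positive function $\varepsilon$ on $\Sigma$ such that $\exp_z$ is a diffeomorphism on the ball of radius $4\varepsilon(z)$. Require also that the image lie within distance one of $z$ for the auxiliary complete metric.

Choose a smooth $\vartheta:[0,\infty)\to[0,\pi]$ that is zero near $0$ and equals $\pi$ on $[1,\infty)$. Define $u_z:\Sigma\to\mathrm U(S_z)$ by
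$$u_z\big(\exp_z(\varepsilon(z)v)\big)=-\cos\vartheta(|v|)-i\sin\vartheta(|v|)\;c_S(v^\flat/|v|),\qquad |v|\le1,$$
and by $u_z=1$ elsewhere. This is the Clifford representative of a generator of $K^1_c(\mathbb R^n)$ [ABS].

Near any given point, $u_z$ is nonconstant only for $z$ in a compact set. So the family $(u_z)$ is equicontinuous at each point. Put $d=\operatorname{rk}S$ and $\delta=1/(32d^2)$. There is then a neighbourhood $\Omega$ of the diagonal such that
$$\|u_z(x)-u_z(y)\|<\delta\qquad\text{for all }z\in\Sigma,\ (x,y)\in\Omega.$$
We also take $\Omega$ so that its pairs are within auxiliary distance one.

**An invertible family.** Suppose $P$ is a splitting projection supported in $\Omega$. On $L^2(\Sigma;E)\otimes S_z$ define
$$T_z=1+(u_z-1)P,\qquad T_z'=1+(u_z^{-1}-1)P.$$
Apply Lemma 6 to the real and imaginary parts of the $d^2$ entries of $u_z$. This gives $\|[P,u_z]\|\le8d^2\delta=\frac14$. Moreover,
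$$T_z'T_z=1+u_z^{-1}[P,u_z]P+(1-P)[u_z,P].$$
Thus $\|T_z'T_z-1\|\le\frac12$. Exchanging $u_z$ and $u_z^{-1}$ gives the same bound for $T_zT_z'$. The norm-continuous family $T$ is therefore invertible, and
$$\operatorname{ind}T=0\quad\text{in }K(\Sigma).\tag{17}$$

**The index from the symbol.** Let $P_S$ be a properly supported operator on $S$ with principal symbol $\Pi_S$. Let $\zeta_z$ be a smooth family of cutoffs, equal to one on $B(z,\varepsilon(z))$ and supported in $B(z,2\varepsilon(z))$. On $L^2(\Sigma;S)\otimes S_z$ put
$$A_z^+=1+(u_z-1)P_S\zeta_z,\qquad A_z^-=1+(u_z-1)(1-P_S)\zeta_z.$$
These are norm-continuous Fredholm families. By (ii), $\iota=\operatorname{ind}A^+$ has rank $\pm1$, so it is a unit. The principal symbol of $A_z^+A_z^-$ is $u_z$. Hence $A_z^+A_z^--u_z$ is compact, and $\operatorname{ind}A^-=-\iota$.

Write
$$1+K_z=(A_z^+\otimes1_{W_{+,z}})\oplus(A_z^-\otimes1_{W_{-,z}}).$$
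Let $J_z$ be unitary radial parallel transport in $W_+$ and $W_-$ from $z$, multiplied by a smooth family of cutoffs that equal one on $B(z,2\varepsilon(z))$ and are supported in $B(z,3\varepsilon(z))$. It maps the Hilbert space of $K_z$ to that of $T_z$, norm-continuously in $z$, and $K_zJ_z^*J_z=K_z$.

By (6), $T_z$ and $1+J_zK_zJ_z^*$ have the same principal symbol. Their difference has a compactly supported kernel, so it is compact.

For any two bounded families $A,B$, the families $(1+AB)\oplus1$ and $1\oplus(1+BA)$ differ by invertible triangular factors. When they are Fredholm, their indices are therefore equal. Consequently
$$\operatorname{ind}T=\operatorname{ind}(1+JKJ^*)=\operatorname{ind}(1+K)=\iota\,\big([W_+]-[W_-]\big).$$
Since $\iota$ is a unit, (17) gives $[W_+]=[W_-]$ in $K(\Sigma)$. Every bundle over a manifold is a summand of a trivial bundle, so $W_+\oplus\mathbb C^N\cong W_-\oplus\mathbb C^N$ for some $N$. ∎

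**Remark.** For the Weyl operator on Minkowski space, no splitting projection is supported in $\{|x-y|\le R\}$ for any finite $R$. Indeed, run the argument above with one point $z$ and with $\varepsilon$ much larger than $R$. Then $T_z$ would be invertible and have index $\pm1$.
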